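# A Lower Bound for Estimating General Norms of a Data Stream

Claude

*Autonomous unpublished manuscript*

**Abstract**

We show that some norms are polynomially harder to estimate in a data stream than all the frequency moments, including $\ell_\infty$. Given a norm on $\mathbb R^n$ and a factor $\alpha$, the problem is to estimate the norm of the frequency vector to within a factor $\alpha$ in one pass. The standard lower bound for the hardest norm is $\Omega(n/\alpha^2)$ bits. It comes from multi-party set disjointness, and $\tilde O(n/\alpha^2)$ bits suffice for every symmetric norm. We construct a norm that requires
$$\tilde\Omega\big(\min(n/\alpha,\ n^{3/2}/\alpha^{5/2})\big)$$
bits, even on insert-only streams. Classical convex geometry gives an upper bound of $\tilde O(n/\alpha)$ bits for every well-conditioned norm. Hence the worst-case space complexity of norm estimation is $\tilde\Theta(n/\alpha)$ for all $2\le\alpha\le n^{1/3}$. There is also a sharp threshold. A factor of $O(\sqrt n)$ is always attainable with $O(\log n)$ bits, but improving it by $O(\log^2 n)$ can require $n^{1/4}$ bits.

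## 1 Introduction

A data stream is a sequence of updates to a vector $x\in\mathbb Z^n$ that is initially zero. Each update changes one coordinate $x(i)$ by $\pm1$, and the stream is *insert-only* if all changes are $+1$. Fix a norm $\|\cdot\|$ on $\mathbb R^n$. An *$\alpha$-estimate* is a number between $\|x\|$ and $\alpha\|x\|$, and an algorithm must return one with probability $2/3$.

A streaming algorithm with $s$ bits of space has $2^s$ states and reads the stream once. Its transition and output functions are arbitrary and may depend on a free random string. A *linear sketch* of dimension $k$ computes its answer from $Sx$, where $S$ is a random $k\times n$ real matrix. When counting bits, we consider streams of polynomial length and *well-conditioned* norms, that is, norms within a factor $n^{O(1)}$ of $\ell_2$. This excludes hardness that comes only from numerical precision. The notation $\tilde O,\tilde\Omega,\tilde\Theta$ hides powers of $\log n$.

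The subject began with the work of Alon, Matias and Szegedy [1] on the moments $F_p=\|x\|_p^p$. The main tool for $p>2$ is the communication bound for $t$-party set disjointness [4, 6], which translates into $\Omega(n/t^2)$ bits of space. Taking $t\approx n^{1/p}$ gives the bound $\Omega(n^{1-2/p})$, which Indyk and Woodruff [11] matched up to logarithms. Ganguly [7] used $t\approx\epsilon n^{1/p}$ to obtain $\Omega(n^{1-2/p}\epsilon^{-2}/\log n)$ for relative error $\epsilon$, and Woodruff and Zhou [21] removed the logarithm. Taking $t\approx\alpha$ gives $\Omega(n/\alpha^2)$ for an $\alpha$-estimate of $\ell_\infty$. Large approximation factors for $\ell_p$ are studied in [13].

The larger question is how much of this picture survives for arbitrary norms. Andoni, Krauthgamer and Razenshteyn [2] characterized the norms that have sketches of constant size and constant approximation. Błasiok, Braverman, Chestnut, Krauthgamer and Yang [5] determined the space complexity of every symmetric norm for every $\alpha$, up to logarithms, and asked about general norms. Their lower bound is again by disjointness, and their algorithm never needs more than $\tilde O(n/\alpha^2)$ bits for $\alpha\le\sqrt n$. For the operator norm of a square matrix with $n$ entries, the sketching dimension is $\Theta(n/\alpha^4)$ [15]. At the far end, John's theorem and the $F_2$ sketch of [1] give an $O(\sqrt n)$-estimate of any norm in $O(\log n)$ bits. All of this suggests that $\ell_\infty$ is the hardest norm. To our knowledge, the best lower bound known for any norm, up to logarithms, is
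$$\Omega(n/\alpha^2).$$

In this note we show that the correct bound is $\tilde\Theta(n/\alpha)$ for $2\le\alpha\le n^{1/3}$. At $\alpha=n^{1/3}$ this is $n^{2/3}$, the square of the disjointness bound. For larger $\alpha$ we prove $\tilde\Omega(n^{3/2}/\alpha^{5/2})$. This is still $n^{1/4}$ just below $\alpha=\sqrt n$, where disjointness gives only a polylogarithmic bound. The lower bound, in Section 2, is our contribution. Section 3 derives the upper bound from standard facts. We do not determine the exact exponent for $n^{1/3}<\alpha<\sqrt n$, and the lower bound is for one pass only.

## 2 Lower Bound

We write $|x|$ for the Euclidean norm, $L=\ln n$, and $g$ for a standard Gaussian vector independent of everything else. The total variation distance between the laws of $X$ and $Y$ is $d(X,Y)$. We use three standard inequalities.

* **(A)** [9] Let $X$ be a sum of samples drawn without replacement from a list of numbers in $[0,1]$. Then $\Pr[X\ge u]\le2^{-u}$ for $u\ge6\,\mathbb EX$.
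* **(B)** [18] Let $Y_i$ be $d_1\times d_2$ matrices and $\sigma_i$ independent random signs. If $\sum Y_iY_i^T$ and $\sum Y_i^TY_i$ have operator norm at most $\nu$, then $\Pr[\|\sum\sigma_iY_i\|_{op}\ge u]\le(d_1+d_2)\exp(-u^2/(2\nu))$.
* **(C)** If $G$ is Gaussian with covariance $\succeq\tau^2\mathrm{Id}$, then $d(G+y,G)\le|y|/(2\tau)$.

**Theorem 1** *There is a constant $c>0$ such that the following holds for all large $n$ and $2\le\alpha\le c\sqrt n/L^2$. Let*
$$k=\Big\lfloor c\cdot\min\Big(\frac{n}{\alpha L^{5/2}},\ \frac{n^{3/2}}{\alpha^{5/2}L^{15/4}}\Big)\Big\rfloor .$$
*There is a norm on $\mathbb R^n$, with $\|x\|_\infty\le\|x\|\le\|x\|_1$, such that:*

*(a) every linear sketch that gives an $\alpha$-estimate has dimension greater than $k$;*

*(b) every algorithm that gives an $\alpha$-estimate on streams of length at most $n^{50}$ uses $\Omega(k\log n)$ bits.*

*Statement (b) also holds on insert-only streams, for a well-conditioned norm on $\mathbb R^{n+1}$.*

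Ignoring logarithms, the idea is as follows. Take polynomially many random supports of size $n/\alpha$. Split each support into small groups, and put one linear check on each group. The unit ball is generated by the bounded vectors that live on one support and pass all its checks.

A vector on one of these supports that fails $\alpha$ random checks has norm about $\alpha$. Indeed, the sum of the failed checks vanishes on the generators of its own support, and it barely touches any other support. A sketch can learn the support, but only after its measurements are fixed, and it cannot be aligned with the checks of all supports at once.

The use of hidden groups follows the hidden matching and hypermatching problems [8, 19]. The second moment method for sketches is used as in [3].

### 2.1 Hidden checks

Set
$$h=\lceil100L^2\rceil,\qquad m=\Big\lfloor\frac{n}{48\alpha h^{3/2}L^{1/2}}\Big\rfloor,\qquad q=mh,\qquad r=\Big\lceil\frac{nL}{hq}\Big\rceil .$$
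Then $m=\Theta(n/(\alpha L^{7/2}))$ and $r=\Theta(\alpha\sqrt L)$. So, for small enough $c$,
$$r\le m/2,\qquad k\le mL/2,\qquad \frac{rk}{q\sqrt m}=O(c). \tag{1}$$

A *pattern* $\pi$ consists of an injection $i:[m]\times[h]\to[n]$ and signs $\sigma(e,a)\in\{\pm1\}$. Its *support* is the image of $i$, which has size $q$. Let $T_\pi:\mathbb R^{m\times h}\to\mathbb R^n$ be the isometry that multiplies entry $(e,a)$ of an array by $\sigma(e,a)$ and places it in coordinate $i(e,a)$. The rows of the array are the groups, and a row passes its check if it sums to zero.

Let $B=(\mathbf 1\mathbf 1^T-\mathrm{Id})/(h-1)$, an $h\times h$ matrix. It has zero diagonal, $B\preceq\mathrm{Id}$, $B\mathbf 1=\mathbf 1$ and $\|B\|_F^2\le2$. For $I\subseteq[m]$, let $\xi_I$ be an array with independent rows. The rows in $I$ have law $\mathcal N(0,\mathrm{Id})$, and the others have law $\mathcal N(0,\mathrm{Id}-B)$. Thus every entry is standard normal, and the rows outside $I$ sum to zero. Let $\xi^\ell$ denote $\xi_I$ for a uniformly random set $I$ of size $\ell$.

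**Lemma 2** *For every $k\times n$ matrix $S$ and a uniformly random pattern $\pi$,*
$$\mathbb E_\pi\, d(ST_\pi\xi^0,\ ST_\pi\xi^r)\le1/20 ,$$
*where the distance is computed with $\pi$ fixed.*

**Proof** Condition on the support $A$ of $\pi$. Set the columns of $S$ outside $A$ to zero, and let the columns of $V$ be an orthonormal basis of the row space of the resulting matrix. For $x$ supported on $A$, $Sx$ is a function of $V^Tx$, so we may replace $S$ by $V^T$. The rows $v_i$ of $V$, written as column vectors, satisfy
$$\sum_{i\in A}v_iv_i^T=\mathrm{Id},\qquad |v_i|\le1,\qquad\sum_{i\in A}|v_i|^2\le k .$$

Let $V_e$ be the matrix whose $h$ rows are $\sigma(e,a)v_{i(e,a)}^T$, so that $\sum_eV_e^TV_e=\mathrm{Id}$. Put $w_e=V_e^T\mathbf 1/\sqrt h$ and
$$D_e=V_e^TBV_e=\frac{h\,w_ew_e^T-V_e^TV_e}{h-1}. \tag{2}$$
Then $V^TT_\pi\xi_I$ has law $\mathcal N(0,C_I)$, where $C_I=\mathrm{Id}-\sum_{e\notin I}D_e$.

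**Step 1: the sketch is not aligned with the checks.** Let $W$ have columns $w_1,\ldots,w_m$. Define the event $\text{GOOD}$ as $\|W\|_{op}^2\le1/8$.

The sum $\sum_a|v_{i(e,a)}|^2$ has mean at most $hk/q\le L/2$, by (1). By (A) and a union bound, it is at most $3L$ for every $e$, except with probability $1/n$. Fix such an injection. Then $W$ is a sum of the form in (B), with one term for each $(e,a)$. The two matrices in (B) are $\mathrm{Id}/h$ and the diagonal matrix with entries $\sum_a|v_{i(e,a)}|^2/h$. So we may take $\nu=3L/h$, and
$$\Pr[\text{GOOD fails}]\le 1/n+2n\exp(-h/(48L))\le3/n .$$

Assume $\text{GOOD}$. By (2), any sum of distinct $D_e$ is $\preceq\frac h{h-1}WW^T\preceq\mathrm{Id}/4$. Also, $V_e^TV_e\preceq \mathrm{Id}$ has rank at most $h$. Hence, for all $I$ and $e$,
$$C_I\succeq\tfrac34\mathrm{Id},\qquad\|D_e\|_F\le\frac{h/8+\sqrt h}{h-1}\le\frac14 . \tag{3}$$

**Step 2: dropping one more check.** Fix $I$ with $|I|<r$, and a pattern satisfying $\text{GOOD}$. Below, $e$ and $f$ range over $[m]\setminus I$, which has at least $m/2$ elements. Let $\chi_I^2$ be the $\chi^2$-divergence of the uniform mixture of the laws $\mathcal N(0,C_I+D_e)$ from $\mathcal N(0,C_I)$. Put
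$$Q_e=V_eC_I^{-1/2},\qquad\Delta_e=Q_e^TBQ_e=C_I^{-1/2}D_eC_I^{-1/2}.$$
By (3), $\|\Delta_e\|_F\le1/3$. Evaluating the Gaussian integrals gives
$$1+\chi_I^2=\mathbb E_{e,f}\det(\mathrm{Id}-\Delta_e\Delta_f)^{-1/2}, \tag{4}$$
where $e$ and $f$ are independent and uniform.

Let $X=\Delta_e\Delta_f$. Both $\|X\|_F$ and $|\operatorname{tr}X|$ are at most $1/9$, and $|\operatorname{tr}X^j|\le\|X\|_F^j$ for $j\ge2$. Hence the number
$$y=-\tfrac12\ln\det(\mathrm{Id}-X)=\sum_{j\ge1}\frac{\operatorname{tr}X^j}{2j}$$
is within $\|X\|_F^2$ of $\frac12\operatorname{tr}X$. Since $\exp(y)\le1+y+y^2$ for $|y|\le1$,
$$\det(\mathrm{Id}-X)^{-1/2}\le1+\tfrac12\operatorname{tr}X+(\operatorname{tr}X)^2+2\|X\|_F^2. \tag{5}$$

The linear terms add up to
$$\sum_{e,f}\operatorname{tr}(\Delta_e\Delta_f)=\Big\|\sum_e\Delta_e\Big\|_F^2\le2\Big\|\sum_eD_e\Big\|_F^2 .$$
For the quadratic terms, write $X=(\Delta_eQ_f^T)(BQ_f)$. Both $|\operatorname{tr}X|$ and $\|X\|_F$ are at most $\|\Delta_eQ_f^T\|_F\|BQ_f\|_F$. Since $\sum_fQ_f^TQ_f\preceq C_I^{-1}\preceq\frac43\mathrm{Id}$, we have
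$$\|BQ_f\|_F^2\le\tfrac83,\qquad\sum_f\|\Delta_eQ_f^T\|_F^2\le\tfrac43\|\Delta_e\|_F^2\le3\|D_e\|_F^2 .$$
Substituting into (4) and (5),
$$\chi_I^2\le\frac{O(1)}{m^2}\Big(\Big\|\sum_{e\notin I}D_e\Big\|_F^2+\sum_{e\notin I}\|D_e\|_F^2\Big). \tag{6}$$

**Step 3: averaging.** We average the right side of (6) over all patterns with support $A$, without conditioning on $\text{GOOD}$. Since $B$ has zero diagonal,
$$D_e=\frac1{h-1}\sum_{a<a'}\sigma(e,a)\sigma(e,a')\big(v_{i(e,a)}v_{i(e,a')}^T+v_{i(e,a')}v_{i(e,a)}^T\big).$$
The products of signs, over all $e$ and $a<a'$, are orthonormal random variables. Also,
$$\mathbb E\,|v_{i(e,a)}|^2|v_{i(e,a')}|^2\le \frac{k^2}{q(q-1)} .$$
So each of the two terms in the bracket of (6) has expectation $O(mk^2/q^2)$. Total variation distance is at most $\sqrt{\chi^2}$. By the Cauchy–Schwarz inequality, for each fixed $I$,
$$\mathbb E_\pi\Big[\mathbf 1_{\text{GOOD}}\sqrt{\chi_I^2}\Big]=O\Big(\frac{k}{q\sqrt m}\Big).$$

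A uniform set of size $\ell+1$ is a uniform set $I$ of size $\ell$ together with a uniform $e\notin I$, and $C_{I\cup\{e\}}=C_I+D_e$. By convexity of total variation, the last bound therefore applies to each of the $r$ steps from $\xi^\ell$ to $\xi^{\ell+1}$. The expected distance is at most $3/n+O(rk/(q\sqrt m))$. By (1), this is at most $1/20$ for small $c$. ∎

### 2.2 The norm

We need enough patterns to defeat every sketch, and few enough to keep their checks apart. A random sample achieves both, as in Newman's argument [16]. Let $\tau=n^{-2}$.

**Lemma 3** *There are a norm with $\|x\|_\infty\le\|x\|\le\|x\|_1$ and random vectors $x_0,x_1\in\mathbb R^n$ with $\mathbb E|x_b|^2\le n$ such that:*

*(i) with probability $1-o(1)$, $\|x_0\|\le2\sqrt L$ and $\|x_1\|\ge4\alpha\sqrt L$;*

*(ii) $d\big(S(x_0+\tau g),S(x_1+\tau g)\big)\le1/10$ for every matrix $S$ with at most $k$ rows.*

**Proof** Draw $N=n^3$ independent uniform patterns $\pi_1,\ldots,\pi_N$, with maps $T_j$ and supports $A_j$. Let $Z$ be the set of arrays with entries in $[-1,1]$ and all row sums zero. The unit ball of our norm is
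$$K=\operatorname{conv}\Big(\{x:\|x\|_1\le1\}\ \cup\ T_1Z\cup\cdots\cup T_NZ\Big).$$
It is centrally symmetric and lies between the unit balls of $\ell_1$ and $\ell_\infty$. The norm can be evaluated by a linear program of polynomial size.

For a uniform $j\in[N]$, let $x_0=T_j\xi^0$ and $x_1=T_j\xi^r$. Then $\mathbb E|x_b|^2=q\le n$. We show that each of (i) and (ii) holds for all but an $o(1)$ fraction of the families of patterns.

*Proof of (i).* Except with probability $2/n$, all entries of $\xi^0$ are at most $2\sqrt L$ in absolute value. In that case $x_0\in2\sqrt L\,T_jZ$, so $\|x_0\|\le2\sqrt L$.

Let $u=6rhq/n$, which is at least $6L$. For $|I|=r$, consider the $rh$ coordinates that $\pi_j$ assigns to the rows in $I$. Call $(j,I)$ *isolated* if every $A_{j'}$ with $j'\ne j$ contains at most $u$ of them. By (A), a given pair fails to be isolated with probability at most $N2^{-6L}\le1/n$. By Markov's inequality, for a $1-o(1)$ fraction of the families, a $1-o(1)$ fraction of the pairs are isolated.

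Let $x_1=T_j\xi_I$ with $(j,I)$ isolated. Form an array that is zero outside the rows in $I$, and whose row $e\in I$ has every entry equal to the sign of the sum of row $e$ of $\xi_I$. Let $\phi$ be its image under $T_j$. The functional $\langle\phi,\cdot\rangle$ is zero on $T_jZ$, at most $u$ on every other $T_{j'}Z$, and at most $1$ on the $\ell_1$ ball. So it is at most $u$ on $K$.

On the other hand, $\langle\phi,x_1\rangle$ is a sum of $r$ independent copies of $|\mathcal N(0,h)|$, each with mean $\sqrt{2h/\pi}$. By Chebyshev's inequality it is at least $r\sqrt h/2$, except with probability $O(1/r)=o(1)$. Then
$$\|x_1\|\ge\frac{r\sqrt h}{2u}=\frac{n}{12q\sqrt h}\ge4\alpha\sqrt L .$$

*Proof of (ii).* Enlarging the row space cannot decrease the distance, so we may assume that $S$ has exactly $k$ orthonormal rows. Let
$$\delta(S,\pi)=d\big(S(T_\pi\xi^0+\tau g),\ S(T_\pi\xi^r+\tau g)\big).$$
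By convexity, the distance in (ii) is at most $\frac1N\sum_j\delta(S,\pi_j)$. Adding independent noise cannot increase a distance, so $\mathbb E_\pi\delta(S,\pi)\le1/20$ by Lemma 2. By Hoeffding's inequality, for a fixed $S$ the average exceeds $0.07$ with probability at most $\exp(-N/1250)$.

The law of $Sg$ is the same for all such $S$. So (C) gives
$$|\delta(S,\pi)-\delta(S',\pi)|\le\|S-S'\|_{op}\sqrt n/\tau=n^{5/2}\|S-S'\|_{op}.$$
The matrices with $k$ orthonormal rows have an $n^{-3}$-net, in operator norm, of size at most $(3n^3)^{nk}=\exp(o(N))$. By a union bound over the net, with probability $1-o(1)$ the average is at most $0.07+n^{-1/2}\le1/10$ for all $S$ simultaneously. ∎

### 2.3 Proof of Theorem 1

We use the norm of Lemma 3. Note that $\|\tau g\|\le\tau\|g\|_1\le1$, except with probability $1/n$.

**Part (a).** Run the sketch on $x_b+\tau g$, and compare its answer with $3\alpha\sqrt L$. By Lemma 3(i), this recovers $b$ with probability $2/3-o(1)$. So, for some fixed value of the sketch's randomness, the two laws of $S(x_b+\tau g)$ are at distance at least $1/3-o(1)$. By Lemma 3(ii), $S$ has more than $k$ rows.

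**Part (b).** General reductions from streaming algorithms to linear sketches are given in [14, 10, 12]. We use the experiment of Jiang, Liu and Yu [12], which builds on [10]: add many random vectors, cancel them in the last step, and condition on the sequence of states. In our setting, Lindeberg's replacement method gives a short, self-contained analysis.

Let $R=n^2$, $t=n^{29}$ and $M=n(t+1)$. Given an algorithm with $s$ bits of space, $t+1$ parties run the protocol of Figure 1.

---

*procedure* Distinguish

*Input*: Party $i\le t$ holds an independent $X_i\sim\mathcal N(0,(R^2/t)\mathrm{Id})$. Party $t+1$ holds $X_{t+1}=x_b+\tau g-\sum_{i\le t}X_i$.

*Output*: A guess for $b$.

1. For $i=1,\ldots,t+1$ in turn, party $i$ rounds $MX_i$ down to an integer vector $z_i$. It feeds the algorithm updates that add $z_i$, in a fixed order, and passes on the state $\Pi_i$.
2. The last party returns $1$ if the estimate exceeds $3\alpha M\sqrt L$, and $0$ otherwise.

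Figure 1: Distinguishing $x_0$ from $x_1$ with a streaming algorithm

---

In the insert-only case, party $i$ instead inserts $z_i(j)+\|z_i\|_\infty$ copies of each item $j\le n$, and $\|z_i\|_\infty$ copies of item $n+1$. The norm on $\mathbb R^{n+1}$ is
$$\|y\|'=\big\|(y(j)-y(n+1))_{j\le n}\big\|+n^{-50}|y(n+1)| ,$$
which is well-conditioned.

In both cases, party $i$ makes at most $3n(M|X_i|+1)$ updates. The expected stream length is $O(nMR\sqrt{nt})=O(n^{48})$, so the length is at most $n^{50}$ with probability $1-o(1)$. The rounding errors have total $\ell_1$ norm at most $M$. Hence, with probability $1-o(1)$, the norm of the final vector is within $2M+1$ of $M\|x_b\|$.

By Lemma 3(i), the guess is correct with probability $2/3-o(1)$. Let $\Pi=(\Pi_1,\ldots,\Pi_t)$. We can fix the algorithm's random string so that
$$\text{the laws of }(\Pi,X_{t+1})\text{ for }b=0,1\text{ are at distance at least }1/3-o(1). \tag{7}$$
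Assume that $s\le kL/200$. We will contradict (7).

The law of $\Pi$ does not depend on $b$, and $\Pi$ is independent of $(x_b,g)$. Conditioning on $\Pi$ restricts each $X_i$, $i\le t$, to the set of inputs that take state $\Pi_{i-1}$ to $\Pi_i$. So these vectors remain independent. Let $p_i$ be the prior probability of that set. Then $\mathbb E\ln(1/p_i)=H(\Pi_i\mid\Pi_{i-1})\le s$. Let $\Sigma_i$ be the conditional covariance of $X_i$, and let $\Sigma=\sum_{i\le t}\Sigma_i$.

**Step 1: $\Sigma$ has few small eigenvalues.** For a positive definite $\Gamma$, let $\Psi(\Gamma)=\operatorname{tr}\Gamma-n-\ln\det\Gamma$. This function is convex. It is the sum of the non-negative terms $\lambda-1-\ln\lambda$ over the eigenvalues $\lambda$ of $\Gamma$.

The conditional law of $X_i$ has relative entropy $\ln(1/p_i)$ with respect to its prior. A Gaussian has the largest entropy for a given covariance, so $\ln(1/p_i)\ge\frac12\Psi(t\Sigma_i/R^2)$. Averaging over $i$ and using convexity,
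$$\mathbb E\,\Psi(\Sigma/R^2)\le2s .$$
Each eigenvalue of $\Sigma$ below $R^2/n$ contributes at least $L-1\ge L/2$ to $\Psi(\Sigma/R^2)$. Define the event $\text{FEW}$ to hold if there are at most $k$ such eigenvalues. By Markov's inequality, $\text{FEW}$ fails with probability at most $4s/(kL)\le1/50$.

**Step 2: the sum is nearly Gaussian.** Given $\Pi$, let $G_i$ be independent Gaussian vectors with the same means and covariances as the $X_i$, and let $G=\sum_{i\le t}G_i$. Comparison of Gaussian moments gives
$$\mathbb E[|G_i|^3\mid\Pi]\le O(1)\,\mathbb E[|X_i|^2\mid\Pi]^{3/2}\le O(1)\,\mathbb E[|X_i|^3\mid\Pi].$$

For any Borel set $U$, the function $z\mapsto\Pr[\tau g-z\in U]$ has third derivative $O(\tau^{-3})$ along every unit direction. Replace $X_i$ by $G_i$, one index at a time, and expand this function to second order. The terms of order at most two cancel. So, given $\Pi$,
$$d\Big(\tau g-\sum_{i\le t}X_i,\ \tau g-G\Big)\le O(\tau^{-3})\sum_{i\le t}\mathbb E[|X_i|^3\mid\Pi].$$
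The expectation of the right side is $O(\tau^{-3}t(nR^2/t)^{3/2})=O(1/n)$. At this cost, we may replace $X_{t+1}$ by $x_b+\tau g-G$.

**Step 3: only a linear sketch is visible.** Fix $\Pi$ satisfying $\text{FEW}$, and take an orthonormal eigenbasis of $\Sigma$. Let the rows of $S$ be the eigenvectors with eigenvalue below $R^2/n$, and let the rows of $S'$ be the others. The vectors $SG$ and $S'G$ are independent, and $S'G$ has covariance $\succeq(R^2/n)\mathrm{Id}$.

Apply (C) conditionally on $x_b$, $g$ and $SG$. It shows that the pairs
$$\big(S(x_b+\tau g-G),\ S'(x_b+\tau g-G)\big)\quad\text{and}\quad\big(S(x_b+\tau g)-SG,\ -S'G\big)$$
are at distance at most $\mathbb E|x_b+\tau g|\cdot\sqrt n/(2R)=O(1/n)$. The first pair determines $x_b+\tau g-G$. The second is a function of $S(x_b+\tau g)$ and independent noise. Since $S$ has at most $k$ rows, Lemma 3(ii) shows that its laws for $b=0,1$ are at distance at most $1/10$.

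Combining the three steps, the distance in (7) is at most $1/50+1/10+O(1/n)$, which is a contradiction. Hence $s>kL/200$. ∎

## 3 Upper Bound

We now check that Theorem 1 is optimal, up to logarithms, for $\alpha\le n^{1/3}$. The argument is a sketching form of the usual two-step proof of Milman's quotient of subspace theorem (see [17]). Let $\|\cdot\|_*$ be the dual norm, $\lambda=\mathbb E\|g\|$ and $\lambda_*=\mathbb E\|g\|_*$. We use two classical facts.

* **(D)** (Figiel, Tomczak-Jaegermann and Pisier; see [17].) For every norm on $\mathbb R^n$, an invertible linear change of coordinates makes $\lambda\lambda_*=O(n\log n)$.
* **(E)** (The $M^*$ bound; see [20, Section 9.4].) If $G$ is a $k\times n$ standard Gaussian matrix, then $\mathbb E\sup\{|w|:\|w\|\le1,\ Gw=0\}=O(\lambda_*/\sqrt k)$.

**Proposition 4** *For every norm on $\mathbb R^n$ and $1\le\alpha\le\sqrt n$, a linear sketch of dimension $O((n/\alpha)\log n)$ gives an $\alpha$-estimate. For a well-conditioned norm and streams of polynomial length, $O((n/\alpha)\log^2n)$ bits suffice.*

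**Proof** Let $k=\lceil\kappa(n/\alpha)\log n\rceil$ for a large constant $\kappa$. If $2k\ge n$, store $x$ itself. Otherwise, work in the coordinates of (D) and store $Gx$ and $Hx$, where $G$ and $H$ are independent $k\times n$ standard Gaussian matrices. Let $\hat x$ be a vector of least norm with $G\hat x=Gx$, and let $w=x-\hat x$. Compute
$$\hat w=H^T(Hx-H\hat x)/k$$
and return $400(\|\hat x\|+\|\hat w\|)$.

We have $\|\hat x\|\le\|x\|$ and $\|w\|\le2\|x\|$. We may assume that $w\ne0$, since otherwise the answer is $400\|x\|$. By (E), $|w|=O(\lambda_*\|x\|/\sqrt k)$ with probability $0.99$. The number $\rho=|Hw|/(|w|\sqrt k)$ lies in $[1/2,2]$ with probability $0.99$. Given $G$ and $Hw$, the vector $\hat w$ is distributed as
$$\rho^2w+\rho|w|\,Pg/\sqrt k ,$$
where $P$ is the orthogonal projection onto $w^\perp$. By Jensen's inequality, $\mathbb E\|Pg\|\le\lambda$. So, with probability $0.97$,
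$$\|\hat w\|=O(1+\lambda\lambda_*/k)\,\|x\|=O(n\log n/k)\,\|x\| .$$

For the other direction, take $\phi$ with $\|\phi\|_*=1$ and $\langle\phi,w\rangle=\|w\|$. Then $\langle\phi,\hat w\rangle$ is conditionally Gaussian with mean $\mu=\rho^2\|w\|$. Whatever its variance, it lies in $[-\mu/100,\mu/100]$ with probability at most $0.01$. Outside this event, $\|\hat w\|\ge\|w\|/400$, so the answer is at least $\|x\|$. For large $\kappa$, the answer is therefore an $\alpha$-estimate with probability $0.96$.

For the bit bound, we may assume that $\alpha\ge3$, since otherwise we store $x$. Take the sketch for $\alpha/3$, and orthonormalize its rows in the original coordinates to get $S$. Let $\theta=n^{-O(1)}$ be a lower bound on the norm of every non-zero integer vector. Choose $\beta=n^{-O(1)}$ so that $\alpha\|\beta g\|<\theta/2$ with probability $1-o(1)$.

Round the entries of $S$ to $O(\log n)$ bits, obtaining $\tilde S$ with $|(\tilde S-S)x|=o(\beta)$ for every admissible $x$. Maintain $\tilde Sx$ exactly, using $O(k\log n)$ bits, and run the decoder on $\tilde Sx+\beta Sg$. By (C), this is at distance $o(1)$ from the sketch of $x+\beta g$. Return $0$ if the result is below $\theta/2$, and twice the result otherwise. This is an $\alpha$-estimate with probability $0.96-o(1)$. ∎

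Theorem 1 and Proposition 4 together give the following.

**Corollary 5** *For $2\le\alpha\le n^{1/3}$, the one-pass space needed for an $\alpha$-estimate of the hardest well-conditioned norm on $\mathbb R^n$ is $\tilde\Theta(n/\alpha)$ bits, with or without deletions. The linear sketching dimension of the hardest norm on $\mathbb R^n$ is also $\tilde\Theta(n/\alpha)$.*
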